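\documentclass{article}
\usepackage[a4paper,margin=24.5mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}}{\end{proof}}

\newcommand{\TT}{\mathbf{T}}
\newcommand{\ar}[1]{\xrightarrow{#1}}
\newcommand{\dom}[1]{\overset{#1}{\Longrightarrow}}
\newcommand{\sm}{\setminus}

\title{Hamilton transversals in tournaments of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakraborti, Kim, Lee and Seo proved transversal versions of the theorems of R\'edei and Camion for tournaments of sufficiently large order $n$. We determine exactly for which $n$ these hold, and we weaken the hypothesis for cycles. Any $n-1$ tournaments on a common set of $n\ne3$ vertices have a transversal Hamilton path. For $n=4$ and all $n\ge6$, any $n$ tournaments have a transversal Hamilton cycle, provided that each cut $(A,B)$ is directed from $A$ to $B$ in at most $\min\{|A|,|B|\}$ of them. This fails for $n=3$ and $n=5$, even if every tournament is strongly connected. We also answer a question of the same authors on pancyclicity, and we disprove their conjecture that strong rainbow-connectivity forces a transversal Hamilton cycle. The proofs are elementary and do not use the absorption method.
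\end{abstract}

\section{Introduction}\label{sec:intro}

A transversal version of a theorem replaces its single host object by a collection of hosts, and asks for a structure taking one element from each. For graphs and digraphs, this setting was formalized by Joos and Kim~\cite{JK}, who proved the transversal version of Dirac's theorem. See~\cite{SWW} for a survey and~\cite{CLSW} for digraphs of large minimum semi-degree.

\begin{definition}
Let $\TT=(T_1,\dots,T_m)$ be a collection of tournaments on a common vertex set $V$, with repetitions allowed. We call the indices \emph{colors}. A digraph with vertices in $V$ is \emph{rainbow} if its arcs can be given distinct colors so that an arc of color $c$ belongs to $T_c$. It is a \emph{transversal} if it is rainbow and has $m$ arcs.
\end{definition}

Paths and cycles are always directed. By theorems of R\'edei and Camion, every tournament has a Hamilton path, and every strongly connected one has a Hamilton cycle. Chakraborti, Kim, Lee and Seo obtained the following transversal versions.

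\begin{theorem}[\cite{CKLS}]\label{thm:old}
Let $n=|V|$ be sufficiently large. Any $n-1$ tournaments on $V$ have a transversal Hamilton path. Any $n$ tournaments on $V$, of which at least $n-1$ are strongly connected, have a transversal Hamilton cycle.
\end{theorem}

They later treated the other orientations of Hamilton paths and cycles~\cite{CKLS2}, again for large $n$. Among the problems left in~\cite{CKLS} are three that concern Theorem~\ref{thm:old} itself: to find the least $n$ from which it holds, to decide whether its hypothesis gives pancyclicity, and to prove it under a weaker connectivity assumption. We settle all three, the last one negatively.

\begin{theorem}\label{thm:path}
Any $n-1$ tournaments on a common set of $n$ vertices have a transversal Hamilton path, unless $n=3$ and they are two oppositely directed triangles.
\end{theorem}

A \emph{cut} is an ordered partition $(A,B)$ of $V$ into two non-empty sets. It is \emph{directed} in a tournament if all arcs between $A$ and $B$ go from $A$ to $B$. Thus a tournament is strongly connected exactly when it has no directed cut. Our main result allows every tournament to have directed cuts, as long as no cut is shared too often.

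\begin{theorem}\label{thm:cycle}
Let $n=4$ or $n\ge6$, and let $\TT$ be a collection of $n$ tournaments on $n$ vertices such that
\begin{equation}\label{eq:cut}
\text{every cut $(A,B)$ is directed in at most $\min\{|A|,|B|\}$ members of $\TT$.}\tag{$\star$}
\end{equation}
Then $\TT$ has a transversal Hamilton cycle.
\end{theorem}

Condition~\eqref{eq:cut} holds whenever the union of any two members is strongly connected, and so under the hypothesis of Theorem~\ref{thm:old}. It can also hold when all members are transitive, as for the $n$ cyclic shifts of a linear order. The bound in~\eqref{eq:cut} cannot be increased by one, since~\cite{CKLS} gives, for every $n\ge 3$, a collection with $n-2$ strongly connected members and no transversal Hamilton cycle.

The range of $n$ is also best possible. The failure at $n=3$ was observed in~\cite{CKLS}. For $n=5$ we use a tournament known from the study of Hamiltonian bypasses; see~\cite{Dar}.

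\begin{proposition}\label{prop:five}
There are five strongly connected tournaments on five vertices with no transversal Hamilton cycle.
\end{proposition}

\begin{proof}
Let $T$ consist of a directed triangle $M$, an arc $y\to x$, all arcs from $x$ to $M$, and all arcs from $M$ to $y$. Take four copies of $T$ and one copy of its reverse. A transversal Hamilton cycle would give a Hamilton path of $T$ whose first vertex dominates its last. However, a Hamilton path of $T$ either runs from $x$ to $y$, or has the form $M_1yxM_2$, where $M_1,M_2$ are possibly empty paths partitioning $M$. In each case its last vertex dominates its first.
\end{proof}

Next we answer the question on pancyclicity with a transversal version of Moon's theorem. The hypothesis on pairwise unions is analogous to that in the strengthened colorful Carath\'eodory theorem of~\cite{ABBFM,HPT}.

\begin{theorem}\label{thm:pan}
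Let $n\ge6$, and let $T_1,\dots,T_n$ be tournaments on a common set of $n$ vertices such that $T_i\cup T_j$ is strongly connected for all $i\ne j$. Then every vertex lies on a rainbow cycle of each length $3,\dots,n$.
\end{theorem}

A collection is \emph{strongly rainbow-connected} if it has a rainbow path from any vertex to any other. This is necessary for a transversal Hamilton cycle, and it was conjectured in~\cite[Section~5]{CKLS} to be sufficient for large $n$. The conjecture is false.

\begin{theorem}\label{thm:counter}
For every $n\ge6$, there is a strongly rainbow-connected collection of $n$ tournaments on $n$ vertices with no transversal Hamilton cycle.
\end{theorem}

\begin{proof}
Let $q=n-4$, and partition the vertices into layers $L_i=\{u_i,v_i\}$ for $0\le i\le q$, where $u_i\ne v_i$ if $i\in\{0,1,q\}$ and $u_i=v_i$ otherwise. The colors are $e_1,\dots,e_q,f,f',g,g'$, and we put $e_{q+1}=e_1$. Inside a layer of size two, let $u_i\to v_i$ in the colors $f,f'$, and $v_i\to u_i$ in all other colors. Every arc between two layers points to the layer of smaller index, except that for each $1\le j\le q$,
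\[
v_{j-1}\to u_j\ \text{ in color }e_j\qquad\text{and}\qquad u_{j-1}\to v_j\ \text{ in color }e_{j+1}.
\]

Consider the Hamilton paths $u_0v_0u_1v_1\cdots u_qv_q$ and $v_0u_0v_1u_1\cdots v_qu_q$, with repeated vertices suppressed. A proper subpath of either has at most two arcs inside layers, so it is rainbow. These subpaths lead from any vertex to any vertex in a higher layer. All other ordered pairs are joined by an arc. Hence the collection is strongly rainbow-connected.

A transversal Hamilton cycle contains, for each $j$, an arc from $L_{j-1}$ to $L_j$ of color $e_j$ or $e_{j+1}$. These arcs use up $e_1,\dots,e_q$, so they are its only upward arcs. As their colors are distinct, either the $j$th arc has color $e_j$ for all $j$, or it has color $e_{j+1}$ for all $j$. In the first case, the cycle leaves $L_0$ only once, from $v_0$, and enters $L_q$ only once, at $u_q$. So it contains $u_0\to v_0$ and $u_q\to v_q$. It also contains $u_1\to v_1$, since returning from $u_1$ to $L_0$ would close it too early. Only $f$ and $f'$ are available for these three arcs, a contradiction. In the second case, the same argument gives three arcs $v_i\to u_i$ for which only $g$ and $g'$ are available.
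\end{proof}

\paragraph{Remarks on the proof strategy.}
As shown in~\cite{CKLS}, a rainbow Hamilton path is easy to build by inserting vertices when one color is spare. There, the spare color is removed with the color absorber of Montgomery, M\"uyesser and Pehova~\cite{MMP}, which requires large $n$. We use a structure on four vertices instead. Suppose that $x$ dominates $r$ and $s$ in one color, and that $r$ and $s$ dominate $y$ in another. Then \emph{any} third color completes a rainbow path from $x$ to $y$ through $r$ and $s$, whichever way it orients $rs$. We call this a \emph{diamond}. The work lies in finding a diamond on a cycle and in keeping one while the cycle grows.

\paragraph{Organization.}
Section~\ref{sec:prelim} contains notation, three lemmas on insertion and a proof sketch. Theorem~\ref{thm:path} is proved in Section~\ref{sec:paths}, and Theorems~\ref{thm:cycle} and~\ref{thm:pan} in Section~\ref{sec:cycles}.

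\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $u\ar{c}v$ if the arc $uv$ belongs to $T_c$, and $A\dom{c}B$ if $u\ar{c}v$ for all $u\in A$ and $v\in B$. A set of colors above an arrow means that the relation holds in each of them. The set of colors containing the arc $uv$ is $C(uv)$. For a set $D$ of colors, we put $D(uv)=D\cap C(uv)$ and $D-c=D\sm\{c\}$. A path is \emph{$D$-rainbow} if it is rainbow using only colors in $D$. A rainbow path or cycle always comes with a fixed coloring. An arc is \emph{common} if it belongs to every tournament. If there is no common arc, then $C(uv)\ne\emptyset$ for all $u\ne v$.

The \emph{dual} of a statement is obtained by reversing all arcs. Our hypotheses are self-dual, and we use dual statements freely.

\subsection{Inserting a vertex}
Let $P=p_1\cdots p_k$ be a path, $w\notin V(P)$ a vertex, and $D$ a set of colors. We say that $w$ is \emph{$D$-insertable} into $P$ if $p_i\ar{d}w\ar{e}p_{i+1}$ for some $i$ and distinct $d,e\in D$. When $|D|=2$, we say that $w$ \emph{alternates} on $P$ in $D$ if the sets $D(p_iw)$ are singletons and consecutive ones differ. The next two lemmas record the insertion argument of~\cite{CKLS}.

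\begin{lemma}\label{lem:insert}
Suppose that $|D|\ge2$ and $w$ is not $D$-insertable into $P$. Let $X=D(p_kw)$ and $Y=D(wp_1)$.
\begin{enumerate}[(1)]
\item If $X=\emptyset$, then $w\dom{D}V(P)$. If $Y\ne D$, then $D(p_iw)\ne\emptyset$ for all $i$.
\item If $|D|=2$, $X\ne D$ and $Y\ne D$, then $w$ alternates on $P$ in $D$.
\item If $|D|\ge3$ and $k\ge2$, then $X=D$, or $Y=D$, or $k=2$ and $X=Y=D-d$ for some $d\in D$.
\item If $|D|\ge3$, $k\ge2$ and $|X|\le1$, then $Y=D$ and $w\dom{D\sm X}V(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I_i=D(p_iw)$, so that $X=I_k$ and $Y=D\sm I_1$. By assumption,
\begin{equation}\label{eq:mono}
d\in I_i\quad\text{implies}\quad D-d\subseteq I_{i+1}.
\end{equation}
Thus $I_i\ne\emptyset$ gives $|I_{i+1}|\ge|D|-1$, and $|I_i|\ge2$ gives $I_{i+1}=D$. This proves (1) and (2). Let $|D|\ge3$. If $d\in I_1$, then $I_2\supseteq D-d$ and $I_i=D$ for $i\ge3$. If also $I_k\ne D$, then $k=2$, $I_2=D-d$ and $I_1=\{d\}$, which proves (3). Finally, $|I_k|\le1$ forces $I_i=\emptyset$ for all $i<k$, which proves (4).
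\end{proof}

\begin{lemma}\label{lem:grow}
Let $L$ be a vertex set, $t\notin L$ a vertex, and $D$ a set of $|L|+1$ colors. Let $A$ be a longest $D$-rainbow path in $L\cup\{t\}$ starting at $t$. Let $U=L\sm V(A)$, and let $D'\subseteq D$ be the set of unused colors. Then $|D'|=|U|+1$ and $U\dom{D'}V(A)$.
\end{lemma}

\begin{proof}
The count is immediate. No vertex of $U$ can be inserted into $A$ or appended to it using $D'$, so Lemma~\ref{lem:insert}(1) applies.
\end{proof}

The following exchange lets us get rid of an alternating vertex.

\begin{lemma}\label{lem:alt}
Let $P$ be a rainbow path on at least four vertices, and let $z$ alternate on $P$ in two unused colors $d,e$. Then there is a rainbow path $P'$ with the same first and last vertices as $P$ such that
\begin{enumerate}[(1)]
\item $P'$ consists of all vertices of $V(P)\cup\{z\}$ but one, say $z'$;
\item its colors are $d$, $e$ and those of $P$, except for a pair $D'$;
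\item $z'$ does not alternate on $P'$ in $D'$, and neither $z'\dom{D'}V(P')$ nor $V(P')\dom{D'}z'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ begin with $p_1\ar{c_1}p_2\ar{c_2}p_3\ar{c_3}p_4$, and assume that $p_1\ar{d}z$. We may replace this segment by
\[
p_1\ar{d}z\ar{e}p_3\ar{c_3}p_4\qquad\text{or}\qquad p_1\ar{c_1}p_2\ar{e}z\ar{d}p_4 .
\]
In both cases the omitted vertex has an in-neighbor and an out-neighbor on the new path in the omitted colors. So we are done unless it alternates in both cases. The first alternation gives $p_3\ar{c_1}p_2$, and the second gives $p_1\ar{c_3}p_3\ar{c_2}z$. Now use $p_1\ar{c_3}p_3\ar{c_2}z\ar{d}p_4$, with $z'=p_2$ and $D'=\{c_1,e\}$. Since $\{p_1,p_3\}\dom{c_1}p_2\ar{e}z$, property (3) holds.
\end{proof}

\subsection{Proof sketch}
For Theorem~\ref{thm:path}, we show that a largest path containing a diamond misses at most one vertex, and then add that vertex at the diamond. For Theorem~\ref{thm:cycle}, a common arc already provides a spare color, and we adapt an argument from~\cite{CKLS}. If there is no common arc and $n\ge6$, a counting argument leads to a cycle containing a diamond. We take a longest such cycle. Maximality restricts how the remaining vertices are joined to the middle pair of the diamond, and each possible pattern yields a Hamilton cycle or violates~\eqref{eq:cut}. The case $n=4$ needs a separate argument.

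\section{Transversal Hamilton paths}\label{sec:paths}

\begin{definition}
A \emph{diamond path} $(A,R,B)$ consists of two possibly empty paths $A,B$ and a pair $R$ of vertices, all three disjoint, with the following properties. If $A$ is non-empty, its last vertex dominates $R$ in a color $a$. If $B$ is non-empty, $R$ dominates its first vertex in a color $b$. These colors and the colors of the arcs of $A$ and $B$ are all distinct.
\end{definition}

A diamond path on $j$ vertices uses $j-2$ colors. Any unused color turns it into a rainbow path on the same vertices.

\begin{lemma}\label{lem:diamondpath}
Consider at least $|W|-1$ tournaments on a set $W$ with $|W|\ge2$. Let $(A,R,B)$ be a diamond path with as many vertices as possible, and let $D$ be the set of unused colors. Then it misses at most one vertex. If it misses $w$, then $V(A)\dom{D}w\dom{D}V(B)$, and in each color of $D$ the vertex $w$ has one in-neighbor and one out-neighbor in $R$.
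\end{lemma}

\begin{proof}
Let $L$ be the set of missed vertices, so $|D|\ge|L|+1$. A vertex $w\in L$ cannot be inserted into $A$ or put in front of it. Hence $V(A)\dom{D}w$ by the dual of Lemma~\ref{lem:insert}(1), and similarly $w\dom{D}V(B)$. If $w\dom{d}R$ for some $d\in D$, then $(Aw,R,B)$ is a larger diamond path. Dually, $R\dom{d}w$ is impossible.

Suppose that $L$ contains two vertices $u,z$, so $|D|\ge3$. For any $f\in D$, the triple $(A,\{u,z\},B)$ is a diamond path with the pair attached by colors of $D-f$. It is again largest, so the first paragraph gives $V(A)\dom{f}R\dom{f}V(B)$. Thus $Z=R\cup\{u,z\}$ satisfies $V(A)\dom{D}Z\dom{D}V(B)$. In any color of $D$, some $t\in Z$ dominates a pair $R'\subseteq Z$. Using at most two more colors of $D$, we obtain the larger diamond path $(At,R',B)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
The case $n\le2$ is trivial. For $n=3$, a transitive triangle is a spanning diamond path, and two equal triangles have a transversal path. Let $n\ge4$, and take $(A,R,B)$ from Lemma~\ref{lem:diamondpath}. We may assume that it misses a vertex $w$ and two colors $d,e$. Write $R=\{r,s\}$ so that $r\ar{d}w\ar{d}s$. If $w\ar{e}s$, then $ArwsB$ is a transversal. Otherwise $s\ar{e}w$. By duality we may assume that $B$ is non-empty. Orient $R$ by the color $b$, go from its head to $w$ by $d$ or $e$, and enter $B$ by the other of these two colors. Together with $A$, this is a transversal Hamilton path.
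\end{proof}

\section{Transversal Hamilton cycles}\label{sec:cycles}

Throughout this section, $\TT$ consists of $n$ tournaments on a set $V$ of $n$ vertices.

\begin{definition}
A \emph{diamond cycle} $(P,R)$ consists of a rainbow path $P$ from a vertex $y$ to a vertex $x\ne y$ and a pair $R\subseteq V\sm V(P)$, such that $x\dom{a}R\dom{b}y$ for two distinct colors $a,b$ not used on $P$.
\end{definition}

Theorem~\ref{thm:cycle} follows from Lemma~\ref{lem:common} if $\TT$ has a common arc. Otherwise it follows from Lemmas~\ref{lem:find} and~\ref{lem:extend} for $n\ge6$, and from Lemma~\ref{lem:four} for $n=4$.

\subsection{Collections with a common arc}
The next proof follows~\cite[Section~4]{CKLS}. Lemma~\ref{lem:alt} replaces the step there that needs $n$ to be large.

\begin{lemma}\label{lem:common}
If $\TT$ satisfies~\eqref{eq:cut} and has a common arc, then it has a transversal Hamilton cycle.
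\end{lemma}

\begin{proof}
Suppose not, and let $xy$ be a common arc. By Lemma~\ref{lem:grow} and~\eqref{eq:cut}, some rainbow Hamilton path starts at $y$. So we can take a longest rainbow path $P$ from $y$ to $x$. It has $k\ge3$ vertices. Let $L=V\sm V(P)$, and let $D$ be the set of $|L|+1$ unused colors. No vertex of $L$ is $D$-insertable into $P$. Also $L\ne\emptyset$, since otherwise $xy$ closes $P$.

Suppose that $L=\{z\}$. The path $xzy$ is not $D$-rainbow. If $D(xz)=D$, then $D(zy)=\emptyset$, so $V(P)\dom{D}z$, contrary to~\eqref{eq:cut}. Dually, $D(zy)\ne D$. Hence $z$ alternates on $P$ and $D(xz)=D(zy)$, so $k$ is even and $k\ge4$. The same reasoning applies to every longest rainbow path from $y$ to $x$, which contradicts Lemma~\ref{lem:alt}.

Thus $|D|\ge3$. Let $L^+=\{w\in L:w\ar{D}y\}$. By Lemma~\ref{lem:insert}(3), $x\dom{D}L\sm L^+$. Let $A$ be a longest $D$-rainbow path in $L\cup\{x\}$ from $x$ to a vertex $x'\in L^+\cup\{x\}$. Let $U=L\sm V(A)$, and let $D'$ be the set of $|U|+1$ remaining colors. As $x'\ar{D}y$, we have $U\ne\emptyset$. Put $U^+=U\cap L^+$ and $U^-=U\sm L^+$. By the maximality of $A$ and Lemma~\ref{lem:insert}(1), applied to $A$ and then to $P$,
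\[
U^+\dom{D'}V(A)\cup V(P)\qquad\text{and}\qquad V(A)\dom{D'}U^-.
\]
An arc from $U^-$ to $U^+$ with a color in $D'$ could be appended to $A$. Hence $U^+\dom{D'}V\sm U^+$, and $U^+=\emptyset$ by~\eqref{eq:cut}.

Now let $B$ be a longest $D'$-rainbow path in $U\cup\{y\}$ ending at $y$. Let $U'=U\sm V(B)$, and let $D''$ be the set of $|U'|+1$ remaining colors. The duals of Lemmas~\ref{lem:grow} and~\ref{lem:insert}(1) give $V(B)\cup V(P)\dom{D''}U'$. Thus $V\sm U'\dom{D''}U'$, and $U'=\emptyset$ by~\eqref{eq:cut}. The last color joins $x'$ to the first vertex of $B$ and completes a transversal Hamilton cycle.
\end{proof}

\subsection{Finding a diamond cycle}

\begin{lemma}\label{lem:find}
If $n\ge6$ and $\TT$ has no common arc, then it has a diamond cycle.
\end{lemma}

\begin{proof}
Suppose not. For distinct vertices $x,y$ and a pair $R$ avoiding them, we have the following.
\begin{enumerate}[label=\textbf{A\arabic*}]
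\item\label{A1} If $x\dom{a}R\dom{b}y$ with $a\ne b$, then $\emptyset\ne C(yx)\subseteq\{a,b\}$.
\item\label{A2} If one of $x\Rightarrow R$ and $R\Rightarrow y$ holds in three colors, then the other holds in at most one.
\end{enumerate}
Here \ref{A2} follows from \ref{A1}, since otherwise $a$ and $b$ can be chosen to avoid a given color of $C(yx)$.

\begin{claim}\label{cl:heavy}
There are no distinct vertices $x,v,v'$ and set $E$ of $n-2$ colors with $x\dom{E}\{v,v'\}$.
\end{claim}

\begin{claimproof}
Suppose that there are. Note that $|E|\ge4$. Among the at least three other vertices, there are two, $t$ and $t'$, such that $E(xt)$ and $E(xt')$ are both empty or both non-empty.

\smallskip\noindent\textbf{Case 1:} Both are empty. Then $\{t,t'\}\dom{E}x$. We may assume that $|E(vv')|\ge2$. By \ref{A2}, $v$ dominates $\{t,t'\}$ in at most one color, so $|E(tv)\cup E(t'v)|\ge3$. Hence we may assume that some $a\in E(tv)$ satisfies $|E(vv')-a|\ge2$. Applying \ref{A1} twice to $t\dom{a}\{x,v\}\Rightarrow v'$ gives $C(v't)=\{a\}$. Thus $t\dom{E-a}\{x,v'\}$, and \ref{A2} gives $|E(v'v)|\le1$. So $\{x,v\}\Rightarrow v'$ holds in three colors. But one of $t,t'$ dominates $\{x,v\}$ in two colors, contrary to \ref{A2}.

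\smallskip\noindent\textbf{Case 2:} Both are non-empty. For $g\in E$, write $\{v,v'\}=\{\ell_g,h_g\}$ with $\ell_g\ar{g}h_g$. The sets $C(\ell_gx)$ and $C(h_gx)$ are disjoint from $E$. If $E(xt)$ contains a color $a\ne g$, then $h_g\ar{g}t$, since otherwise $x\dom{a}\{\ell_g,t\}\dom{g}h_g$ contradicts \ref{A1}. By \ref{A2}, $\{v,v'\}$ dominates $t$ in at most one color. Therefore
\begin{equation}\label{eq:tail}
t\ar{g}\ell_g\quad\text{for all but at most one of the colors $g\in E$ with $E(xt)\ne\{g\}$.}
\end{equation}
The same statements hold for $t'$. If $a\in E(xt)\cap E(xt')$, then $x\dom{a}\{t,t'\}\dom{g}\ell_g$ for some $g\in E-a$, contrary to \ref{A1}. So $E(xt)$ and $E(xt')$ are disjoint. Applying \ref{A1} to $x\dom{a}\{h_g,t\}\dom{g}t'$, we also see that
\begin{equation}\label{eq:tt}
\text{if $a\in E(xt)$, $g\in E(tt')-a$ and $E(xt')\ne\{g\}$, then $C(t'x)\subseteq\{a,g\}$,}
\end{equation}
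and likewise with $t$ and $t'$ exchanged.

Fix $a\in E(xt)$ and $a'\in E(xt')$. By symmetry, assume that $t\to t'$ in some color of $E\sm\{a,a'\}$. Then~\eqref{eq:tt} gives $C(t'x)\subseteq E$ and $|E(xt')|\ge2$.

Suppose that $t'\to t$ in some color of $E-a$. Then~\eqref{eq:tt} also gives $C(tx)\subseteq E$, so $x$ dominates $\{t,t'\}$ in both colors outside $E$. By~\eqref{eq:tail}, $\{t,t'\}\dom{g}\ell_g$ for some $g\in E-a$. Two applications of \ref{A1} give $C(\ell_gx)=\{g\}$, which is impossible.

Hence $t\ar{E-a}t'$. By~\eqref{eq:tt}, $C(t'x)=\{a\}$, and by disjointness $E(xt)=\{a\}$. Thus $t\dom{E-a}\{x,t'\}$. By~\eqref{eq:tail} for $t'$, the pair $\{x,t'\}$ dominates one of $v,v'$ in two colors. This contradicts \ref{A2}.
\end{claimproof}

In a tournament on $n$ vertices, at most $n$ pairs lack a common in-neighbor (see~\cite{FLMR}). Indeed, each vertex $v$ is the head of at most one such pair: if $u\to u'$ are in-neighbors of $v$, then $u$ dominates $\{u',v\}$. For a pair $R$, let $i(R)$ and $o(R)$ count the colors in which $R$ has a common in-neighbor and a common out-neighbor, respectively. Since $(n-1)^2>4n$,
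\[
\sum_R\bigl(i(R)+o(R)\bigr)\ge2n\left(\binom n2-n\right)>(n+1)\binom n2 .
\]
So some $R$ has $i(R)+o(R)\ge n+2$. Choose a common in-neighbor $x_c$ and a common out-neighbor $y_c$ of $R$ in color $c$, whenever they exist. Both exist for two colors $c=1,2$, say, and by duality we may assume that $x_3$ exists. As $x_1\ne y_1$, the equalities $x_1=y_2$, $y_2=x_3$ and $x_3=y_1$ cannot all hold. We conclude that $x\dom{a}R\dom{b}y$ for some $x\ne y$ and $a\ne b$.

Let $E$ be the set of colors other than $a,b$. By \ref{A1}, $x\ar{E}y$. For $z\notin R\cup\{x,y\}$, Claim~\ref{cl:heavy} and its dual show that $E(zx)$ and $E(yz)$ are non-empty. As the path $yzx$ is not $E$-rainbow, they are the same singleton. Taking two such vertices $z,z'$, we find that $x\Rightarrow\{z,z'\}\Rightarrow y$ in at least two colors of $E$. This contradicts \ref{A1}.
\end{proof}

\subsection{Main lemma}

\begin{lemma}\label{lem:extend}
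Let $n\ge6$. If $\TT$ satisfies~\eqref{eq:cut}, has no common arc and has a diamond cycle, then it has a transversal Hamilton cycle.
\end{lemma}

\begin{proof}
Suppose not. Take a diamond cycle $(P,R)$ with $P=p_1\cdots p_k$ as long as possible. Write $y=p_1$, $x=p_k$, $R=\{r,s\}$ and $x\dom{a}R\dom{b}y$, and let $c_i$ be the color of $p_ip_{i+1}$. For $t\in R$, let $\bar t$ be the other vertex of $R$. Let $L$ and $D$ be the sets of unused vertices and colors, so $|D|=|L|+1$. For $w\in L$, put
\[
X(w)=D(xw)\qquad\text{and}\qquad Y(w)=D(wy).
\]
We use the following facts and their duals, in which $x,a,X$ are exchanged with $y,b,Y$.
\begin{enumerate}[label=\textbf{B\arabic*}]
\item\label{B1} No $(D\cup\{a,b\})$-rainbow path from $x$ to $y$ has interior $R\cup L$. In particular, no $D$-rainbow path from $t\in R$ to $\bar t$ has interior $L$.
\item\label{B2} No $(D\cup\{c_i\})$-rainbow path from $p_i$ to $p_{i+1}$ has a non-empty interior contained in $L$. In particular, Lemma~\ref{lem:insert} applies to every $w\in L$.
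\item\label{B3} There is no configuration $x\to w_1\to\dots\to w_j\Rightarrow R$, where $j\ge1$ and $w_1,\dots,w_j\in L$ are distinct, using $j+1$ distinct colors of $D\cup\{a\}$. In particular, $w\dom{g}R$ with $g\in D$ implies $X(w)\subseteq\{g\}$.
\item\label{B4} If $t\dom{c}\{w,w'\}$, where $t\in R$, $c\in D$ and $w,w'\in L$ are distinct, then $Y(w)\cap Y(w')\subseteq\{c\}$, and $\{w,w'\}$ dominates $\bar t$ in no color of $D-c$.
\item\label{B5} No non-empty $U\subseteq L$ dominates $(R\cup L)\sm U$ in more than $|U|$ colors of $D$.
\end{enumerate}
Indeed, a failure of \ref{B1} gives a transversal Hamilton cycle. A failure of \ref{B2}, \ref{B3} or \ref{B4} gives a longer diamond cycle; for \ref{B4}, its path is $Pt$ or $\bar tPt$. A set $U$ as in \ref{B5} would satisfy $U\dom{D}V(P)$ by \ref{B3} and Lemma~\ref{lem:insert}(1), contrary to~\eqref{eq:cut}.

In a color $c\in D$, we call $w\in L$ \emph{above} if $w\dom{c}R$, \emph{below} if $R\dom{c}w$, \emph{positive} if $r\ar{c}w\ar{c}s$, and \emph{negative} if $s\ar{c}w\ar{c}r$. Exactly one of these holds.

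\begin{claim}
We have $|L|\ge2$.
\end{claim}

\begin{claimproof}
Clearly $L\ne\emptyset$. Suppose that $L=\{z\}$ and $D=\{d,e\}$. By \ref{B1}, $t\ar{d}z$ if and only if $\bar t\ar{e}z$, for each $t\in R$. By \ref{B5} and its dual, $z$ is not above in both colors or below in both. So it is positive in one color and negative in the other.

If $Y(z)=D$, choose $t\ar{b}\bar t$; then $x\ar{a}t\ar{b}\bar t\to z\to y$ contradicts \ref{B1}. Dually, $X(z)\ne D$. Hence $z$ alternates on $P$. This applies to every longest diamond cycle, so Lemma~\ref{lem:alt} gives $k\le3$. As $k=n-3$, we have $n=6$ and $P=y\ar{f}p\ar{g}x$, say.

Name the colors $d,e$ and the vertices $r,s$ so that $\{x,y,r\}\dom{d}z\dom{e}\{x,y,r\}$. Apply \ref{B1} in turn to
\[
x\ar{d}z\ar{e}r\ar{a}s\ar{b}y,\qquad
x\ar{a}s\ar{b}r\ar{d}z\ar{e}y,\qquad
x\ar{b}s\ar{a}r\ar{d}z\ar{e}y .
\]
This gives $s\ar{a}r$, then $r\ar{b}s$, and then $s\ar{b}x$.

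The path $y\ar{d}z\ar{e}x$ also forms a longest diamond cycle with $R$, leaving $p$ and the colors $f,g$. So $p$ alternates on this path, and $\{x,y\}\dom{f}p\dom{g}\{x,y\}$. By the argument just given, the vertex $t\in R$ with $t\ar{f}p$ satisfies $\bar t\ar{a}t$. Hence $r\ar{f}p$. According to the direction of $ps$ in color $a$, we now have
\[
z\ar{e}r\ar{f}p\ar{a}s\dom{b}\{x,y\}\dom{d}z
\qquad\text{or}\qquad
z\ar{e}r\ar{b}s\ar{a}p\dom{g}\{x,y\}\dom{d}z .
\]
Both are spanning diamond cycles, a contradiction.
\end{claimproof}

Thus $|D|\ge3$. By \ref{B3} and Lemma~\ref{lem:insert}(4),
\begin{equation}\label{eq:above}
\text{if $u$ is above in $g$, then $X(u)\subseteq\{g\}$, $Y(u)=D$ and $u\dom{D-g}V(P)$.}
\end{equation}

Suppose that $u$ is above in $g$ and $z$ is below in $g'$. Then $X(z)=D$, so $z\ne u$. Let $c\in C(zu)$. Applying \ref{B3} to $x\to z\ar{c}u\dom{g}R$ excludes $c\in(D-g)\cup\{a\}$, and the dual argument excludes $c\in(D-g')\cup\{b\}$. If $c=c_i$, then $p_i\to z\to u\to p_{i+1}$ contradicts \ref{B2}. If $c=g=g'$, then so does $p_1\to z\to u\to p_2$. Hence $uz$ is a common arc, a contradiction. By duality, we may therefore assume that
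\begin{equation}\label{eq:nobelow}
\text{no vertex of $L$ is below in any color of $D$.}
\end{equation}

\begin{claim}
We have $|L|\ge3$.
\end{claim}

\begin{claimproof}
Suppose that $L=\{u,z\}$ and $D=\{d,e,f\}$.

\smallskip\noindent\textbf{Step 1: The arcs between $R$ and $L$.}
We show that, after relabeling,
\begin{equation}\label{eq:square}
r\ar{d}u\ar{D}s\ar{f}z\ar{D}r.
\end{equation}
We may assume that $u\to z$ in both $d$ and $e$, and then by \ref{B5} that $r\ar{d}u$. Now \ref{B1} gives $s\ar{f}z$, so $z\ar{f}r$ by~\eqref{eq:nobelow}, and \ref{B1} gives $u\to s$ in both $d$ and $e$.

If $s\ar{f}u$, then \ref{B1} gives $r\to z$ in both $d$ and $e$, so $z\ar{e}s$ by~\eqref{eq:nobelow}. Then $r\ar{d}u\ar{f}z\ar{e}s$ or $r\ar{d}z\ar{f}u\ar{e}s$ contradicts \ref{B1}. Hence $u\ar{D}s$.

If $z\ar{f}u$, then \ref{B1} for the path $rzus$ gives $z\ar{D}r$. Otherwise $u\ar{D}z$, so $|D(ru)|\ge2$ by \ref{B5}. Then \ref{B1} for the path $ruzs$ gives $s\ar{D}z$, and $z\ar{D}r$ by~\eqref{eq:nobelow}. This proves~\eqref{eq:square}.

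Note that~\eqref{eq:square} is symmetric under exchanging $(r,u,d)$ with $(s,z,f)$. By~\eqref{eq:above},
\begin{equation}\label{eq:either}
D(ru)=D\ \text{ or }\ Y(u)=D,\qquad\text{and}\qquad D(sz)=D\ \text{ or }\ Y(z)=D.
\end{equation}
Any three arcs of the cycle in~\eqref{eq:square} form a $D$-rainbow path. So \ref{B1} gives
\begin{equation}\label{eq:ab}
\{u,z\}\dom{a}x\qquad\text{and}\qquad y\dom{b}\{u,z\}.
\end{equation}

\smallskip\noindent\textbf{Step 2: The sets $X$ and $Y$.}
We first show that
\begin{equation}\label{eq:key}
\text{if $|Y(u)|\ge2$ and the arcs $ru,sz,zy$ can be given distinct colors of $D$, then $X(z)\subseteq\{d\}$.}
\end{equation}
Applying \ref{B1} to $x\ar{a}r\to u\ar{b}s\to z\to y$ and to $x\ar{a}s\ar{b}z\to r\ar{d}u\to y$ gives $z\ar{b}s\ar{b}u$. If $X(z)\not\subseteq\{d\}$, then by~\eqref{eq:either} the arcs $xz,ru,uy$ can be given distinct colors of $D$, and hence so can $xz,zr,uy$. One of
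\[
x\to z\ar{b}s\ar{a}r\to u\to y\qquad\text{and}\qquad x\to z\to r\ar{a}s\ar{b}u\to y
\]
then contradicts \ref{B1}. This proves~\eqref{eq:key}.

Suppose that $|Y(u)|,|Y(z)|\ge2$. By~\eqref{eq:either}, both~\eqref{eq:key} and its symmetric version apply, so $X(z)\subseteq\{d\}$ and $X(u)\subseteq\{f\}$. Lemma~\ref{lem:insert}(4) gives $Y(u)=Y(z)=D$ and $\{u,z\}\dom{e}p_2$. By~\eqref{eq:ab}, one of
\[
y\ar{b}z\ar{e}p_2\cdots p_k\ar{a}s\ar{c_1}r\ar{d}u\ar{f}y
\qquad\text{and}\qquad
y\ar{b}u\ar{e}p_2\cdots p_k\ar{a}r\ar{c_1}s\ar{f}z\ar{d}y
\]
is a transversal Hamilton cycle, a contradiction. If $|X(u)|,|X(z)|\ge2$, then no vertex is above, and the dual argument gives a contradiction. By Lemma~\ref{lem:insert}(4) and symmetry, we may therefore assume that
\[
|X(u)|\le1,\qquad|Y(z)|\le1,\qquad Y(u)=X(z)=D.
\]
Together with~\eqref{eq:ab}, this shows that
\begin{equation}\label{eq:selfdual}
\text{each $w\in L$ has $X(w)\ne D$ and $w\ar{a}x$, or has $Y(w)\ne D$ and $y\ar{b}w$.}
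\end{equation}
This statement is self-dual, so it holds for every longest diamond cycle.

\smallskip\noindent\textbf{Step 3: Moving the diamond.}
By~\eqref{eq:above} and~\eqref{eq:square}, $D(sz)=D$. If $X(u)=Y(z)=\{g\}$, then similarly $D(ru)\supseteq D-g$, and~\eqref{eq:key} contradicts $X(z)=D$. So $D\sm X(u)$ and $D\sm Y(z)$ have at least two elements each, and their union is $D$. Take $c\in C(zu)$. We can choose distinct colors $a'\in D\sm X(u)$ and $b'\in D\sm Y(z)$, both different from $c$. By Lemma~\ref{lem:insert}(4) and its dual, the set $W=V(P)\cup\{s\}$ satisfies
\[
z\ar{c}u\dom{a'}W\dom{b'}z .
\]
Apply Lemma~\ref{lem:diamondpath} to $W$ and the $n-3=|W|$ other colors, obtaining $(A,R',B)$. Then $(BzuA,R')$ is a diamond cycle. By the maximality of $k$, it misses a vertex $w\in W$. Its path then has exactly $k$ vertices, so it is again longest. The last vertex of this path dominates $w$ in all unused colors if $A$ is non-empty. If $A$ is empty, it dominates $w$ in the color $a'$ that attaches $R'$. The dual statement holds for the first vertex. So $w$ violates~\eqref{eq:selfdual} for the new diamond cycle.
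\end{claimproof}

From now on $|D|\ge4$.

\begin{claim}
Some $z\in L$ has $Y(z)\ne D$.
\end{claim}

\begin{claimproof}
Suppose that $L\dom{D}y$, and assume that $r\ar{b}s$. Apply Lemma~\ref{lem:grow} to $s$, $L$ and $D$. We obtain a path $B=sz_1\cdots z_j$ and sets $U,D'$ with $U\dom{D'}V(B)$. Here $U\ne\emptyset$, as otherwise $x\ar{a}r\ar{b}B\to y$ contradicts \ref{B1}. Apply the lemma again to $r$, $U$ and $D'$. By \ref{B5}, the resulting path $A=ru_1\cdots u_l$ covers $U$. Let $d\in D'$ be the remaining color, and note that $j+l\ge3$.

If $j=0$, then $x\ar{a}A\ar{d}s\ar{b}y$ contradicts \ref{B1}. If $j=1$, then $l\ge2$ and $u_{l-1}\dom{c}\{u_l,z_1\}\dom{d}y$, where $c$ is the color of the last arc of $A$. If $j\ge2$, then $u_l\dom{d}\{z_1,z_2\}\dom{c}y$ for any color $c$ of $B$. In the last two cases, we obtain a diamond cycle with the longer path $Pru_1\cdots u_{l-1}$ or $PA$.
\end{claimproof}

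Fix such a vertex $z$. It is never above, and $|X(z)|\ge|D|-1$ by Lemma~\ref{lem:insert}(3). Say that two vertices of $L$ \emph{agree} in a color if both are positive or both are negative in it. By \ref{B4} and its dual, we have the following.
\begin{enumerate}[label=\textbf{B6}]
\item\label{B6} If $w,w'$ agree in $c$, then $X(w)\cap X(w')$ and $Y(w)\cap Y(w')$ are contained in $\{c\}$, and $w,w'$ do not agree with the same sign in another color.
\end{enumerate}

\begin{claim}\label{cl:b}
If $u\in L$ is above in some color, then $C(zu)=\{b\}$.
\end{claim}

\begin{claimproof}
Let $u$ be above in $g$. By \ref{B3}, $C(zu)$ avoids $(D-g)\cup\{a\}$. By Lemma~\ref{lem:insert}(1) and~\eqref{eq:above}, applying \ref{B2} to $p_izup_{i+1}$ shows that it avoids each $c_i$. It remains to exclude $z\ar{g}u$.

Suppose that $z\ar{g}u$. By \ref{B3}, $u$ is above only in $g$. By \ref{B2} for the path $p_1zup_2$, we have $Y(z)=D-g$. As $Y(u)=D$, \ref{B6} shows that $u$ and $z$ have opposite signs in every color of $D-g$.

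Let $w\in L\sm\{u,z\}$. If $|Y(w)|\le|D|-2$, then $X(w)=D$, so $w$ is never above and never agrees with $z$. It then agrees with $u$ in at least three colors, contrary to \ref{B6}. So $|Y(w)|\ge|D|-1$. In each color of $D-g$, each $t\in R$ dominates $u$ or $z$, and hence does not dominate $w$, by \ref{B4}. Thus $w\dom{D-g}R$. We have $X(z)\supseteq D-g$ by Lemma~\ref{lem:insert}(3), and $|D-g|\ge3$. So \ref{B3}, applied to the paths $xzw$ and $xzuw$, gives $w\dom{D-g}\{z,u\}$. Now $L\sm\{u,z\}$ contradicts \ref{B5}.
\end{claimproof}

If two vertices $u,u'$ were each above in some color, then $x\to z\dom{b}\{u,u'\}\Rightarrow y$ would give a longer diamond cycle. So the set $S\subseteq L$ of vertices that are never above has $|S|\ge|L|-1\ge2$.

\smallskip\noindent\textbf{Case 1:} $|S|\ge3$.
Take three vertices $v,w,w'\in S$. By Lemma~\ref{lem:insert}(3), we may assume that $|X(w)|,|X(w')|\ge|D|-1$ or $|Y(w)|,|Y(w')|\ge|D|-1$. Then $w$ and $w'$ never agree, so in each color $v$ agrees with one of them. By \ref{B6}, it follows that $|D|=4$, that $v$ has each sign twice, and that $v$ agrees with each of $w,w'$ once with each sign. In particular, $L=\{v,w,w'\}$.

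By \ref{B6} again, $X(v)$ is disjoint from $X(w)\cup X(w')$, and $Y(v)$ is disjoint from $Y(w)\cup Y(w')$. Lemma~\ref{lem:insert}(3) and (1) now give
\[
\{w,w'\}\dom{D}V(P)\dom{D}v\qquad\text{or}\qquad v\dom{D}V(P)\dom{D}\{w,w'\}.
\]
By \ref{B2}, we have $\{w,w'\}\dom{D}v$ or $v\dom{D}\{w,w'\}$, respectively. So there is a rainbow path on $L$ with $v$ as an end, using the two colors in which $v$ is negative. Its other end is positive in one of the two remaining colors, and $v$ is positive in both. These two colors extend it to a path from $r$ to $s$, contrary to \ref{B1}.

\smallskip\noindent\textbf{Case 2:} $S=\{z,w\}$.
Then $L=\{z,w,u\}$, where $Y(u)=D$, and Claim~\ref{cl:b} gives $z\ar{b}u$ and $u\ar{D}z$. Write $D=\{1,2,3,4\}$, and assume that $w$ is positive in $1$ and $2$. Applying \ref{B1} to $x\ar{a}t\to w\to\bar t\to z\ar{b}u\to y$ shows that no path $tw\bar tz$ is $D$-rainbow. Thus, whenever $w$ has the same sign in two colors, $z$ has that sign in the other two. If $w$ were positive in three colors, then $z$ would be positive in all four, contrary to \ref{B6}. Hence the signs of $w$ are $+,+,-,-$ and those of $z$ are $-,-,+,+$.

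If $w\ar{c}u$ for some $c\in D$, choose $i\in\{1,2\}-c$ and $j\in\{3,4\}-c$. Then $r\ar{i}w\ar{c}u\to z\ar{j}s$ contradicts \ref{B1}. So $u\dom{D}\{w,z\}$, and by \ref{B5} we have $t\ar{c}u$ for some $t\in R$ and $c\in D$. Choose $i,j\in D-c$ with $w\ar{i}\bar t$ and $z\ar{j}\bar t$. They are distinct; let $l$ be the fourth color. One of
\[
t\ar{c}u\ar{i}w\ar{l}z\ar{j}\bar t\qquad\text{and}\qquad t\ar{c}u\ar{j}z\ar{l}w\ar{i}\bar t
\]
contradicts \ref{B1}. This proves Lemma~\ref{lem:extend}.
\end{proof}

\subsection{Four vertices}

\begin{lemma}\label{lem:four}
If $n=4$, and $\TT$ satisfies~\eqref{eq:cut} and has no common arc, then it has a transversal Hamilton cycle.
\end{lemma}

\begin{proof}
Suppose not. Denote the six possible Hamilton cycles on $V$ by $\pm H_1,\pm H_2,\pm H_3$, where the minus sign means reversal. Below, $\{i,j,k\}=\{1,2,3\}$. Let $M_i$ be the perfect matching of $K_4$ not used by $H_i$. The four orientations of $M_i$ correspond bijectively to the cycles $\pm H_j,\pm H_k$ containing them. Let $\pi_i(c)$ be the cycle corresponding to the orientation of $M_i$ in $T_c$.

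Call a pair $S$ of colors \emph{$(i,j)$-opposite} if $\pi_i(S)=\{H_j,-H_j\}$. For each $i$, some pair is $(i,j)$- or $(i,k)$-opposite, since otherwise an edge of $M_i$ would have the same direction in all colors.

Let $\Pi_i(S)$ be the set of cycles whose two arcs on $M_i$ can be given the two colors of $S$. Then $\Pi_i(S)=\{H_k,-H_k\}$ if $S$ is $(i,j)$-opposite, and $\Pi_i(S)=\pi_i(S)$ if $S$ is neither $(i,j)$- nor $(i,k)$-opposite. Writing $\bar S$ for the complementary pair, we have $\Pi_i(S)\cap\Pi_j(\bar S)=\emptyset$. This gives the following rule.
\begin{enumerate}[label=\textbf{C1}]
\item\label{C1} If $S$ is $(i,j)$-opposite, then either $\bar S$ is $(j,k)$-opposite, or $\pi_j$ is constant on $\bar S$ with value $H_i$ or $-H_i$.
\end{enumerate}
We show that the second alternative never occurs. Suppose that it does, say with $S=\{1,2\}$ being $(1,2)$-opposite and $\pi_2(3)=\pi_2(4)=H_1$.

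First, $S$ must be $(2,3)$-opposite. Otherwise, as $\pi_2$ takes two opposite values, we may assume that $\pi_2(1)=-H_1$. Applying \ref{C1} to the $(2,1)$-opposite pairs $\{1,3\}$ and $\{1,4\}$ gives $\pi_1(2)=\pi_1(3)=\pi_1(4)=H_2$, say. Then $\{1,3\}$ is $(1,2)$-opposite, and \ref{C1} gives $\pi_2(2)=H_1$. Hence $\Pi_3(\{1,c\})\subseteq\{-H_1,-H_2\}$ for every $c\ne1$. So $\pi_3$ takes no two opposite values, a contradiction.

Call a pair \emph{mixed} if it meets both $S$ and $\bar S$. Every mixed pair $Q$ now has $H_1\in\Pi_2(Q)$, and so every mixed pair has $H_1\notin\Pi_3(Q)$. Apply \ref{C1} to the $(2,3)$-opposite pair $S$. In the second alternative, the previous paragraph shows that $S$ is $(3,1)$-opposite, and then some mixed pair has $H_1\in\Pi_3(Q)$. So $\bar S$ is $(3,1)$-opposite, say with $\pi_3(3)=H_1$. This forces $\pi_3(1)=\pi_3(2)=-H_1$. By \ref{C1}, both $\{2,4\}$ and $\{1,4\}$ are then $(1,2)$-opposite. This is impossible, since $\{1,2\}$ is too.

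So the first alternative of \ref{C1} always holds. Iterating it, we see that if $S$ is $(1,2)$-opposite, then both $S$ and $\bar S$ are $(1,2)$-, $(2,3)$- and $(3,1)$-opposite. We may assume that $\{1,2\}$ is $(1,2)$-opposite. Then so is $\{3,4\}$, and hence, without loss of generality, so is $\{1,3\}$. Thus $\pi_i(2)=-\pi_i(1)=\pi_i(3)$ for all $i$, that is, $T_2=T_3$. The three cycles $\pi_i(2)$ are distinct, so $T_2$ has no Hamilton cycle. A non-Hamiltonian tournament on four vertices has a source or a sink, and this contradicts~\eqref{eq:cut}.
\end{proof}

\subsection{Pancyclicity}

\begin{proof}[Proof of Theorem~\ref{thm:pan}]
Length $n$ is given by Theorem~\ref{thm:cycle}. Fix a vertex $v$. If $v$ lies on no rainbow cycle of length two, then all arcs at $v$ are common. In that case $T_1\cup T_2$ has an arc from an out-neighbor of $v$ to an in-neighbor, so $v$ lies on a rainbow triangle. It therefore suffices to take a rainbow cycle $K=p_1\cdots p_\ell p_1$ with $p_1=v$ and $2\le\ell\le n-2$, and to find a rainbow cycle of length $\ell+1$ through $v$. Suppose that there is none. Let $c_i$ be the color of $p_ip_{i+1}$, with indices modulo $\ell$, and let $D$ be the set of $n-\ell$ unused colors.

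A vertex $w\notin V(K)$ is not $D$-insertable at any arc of $K$. Applying~\eqref{eq:mono} around $K$, we see that $w\dom{D}V(K)$, or $V(K)\dom{D}w$, or $|D|=2$ and $w$ alternates. In the last case $\ell\ge4$. Applying Lemma~\ref{lem:alt} to $p_1p_2p_3p_4$ then gives a rainbow $\ell$-cycle and an omitted vertex which is of none of these three kinds. That vertex is insertable, so there is a rainbow cycle on $V(K)\cup\{w\}$, a contradiction. Hence only the first two kinds occur.

Take distinct $d,e\in D$. As $T_d\cup T_e$ is strongly connected, we may assume that there are $z,u\notin V(K)$ with $V(K)\dom{D}z\ar{d}u\dom{D}V(K)$. For $1\le i<\ell$, we cannot replace $p_ip_{i+1}p_{i+2}$ by $p_i\to z\ar{d}u\ar{e}p_{i+2}$. Hence $D=\{d,e\}$, so $\ell\ge4$, and $z\to p_i$ in both $c_i$ and $c_{i+1}$ for all $1\le i<\ell$.

If $p_\ell\ar{e}p_1$, recolor this arc by $e$ and insert $z$ as $p_{\ell-2}\ar{d}z\ar{c_\ell}p_{\ell-1}$. Otherwise, start with the path $z\ar{c_1}p_1\ar{e}p_\ell$ and the spare color $c_\ell$, and add $p_2,\dots,p_{\ell-1}$ in turn. Since $z\ar{c_i}p_i$, Lemma~\ref{lem:insert}(1) shows that $p_i$ can be inserted or appended using $c_i$ and the current spare color. This again leaves one spare color other than $d$. The final path starts at $z$ and covers $V(K)$, and the color $d$ closes it. In both cases we obtain a rainbow cycle on $V(K)\cup\{z\}$, a contradiction.
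\end{proof}

\section{Concluding remarks}

Condition~\eqref{eq:cut} is sufficient but not necessary. The example from~\cite{CKLS} shows that its bound is sharp for cuts with a single vertex on one side, but we do not know the best bound for the other cuts. Can $\min\{|A|,|B|\}$ be replaced by $2\min\{|A|,|B|\}-1$?

In Theorem~\ref{thm:counter}, some pairs of vertices are joined only by rainbow paths that use nearly all the colors. It would be interesting to determine the largest $\ell=\ell(n)$ such that a transversal Hamilton cycle exists whenever every ordered pair is joined by a rainbow path of length at most $\ell$. One may also ask whether the existence of a transversal Hamilton cycle in a collection of tournaments can be decided in polynomial time.

\end{document}
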